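\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Assumption}[Lemma]{Assumption}
\newtheorem{Example}[Lemma]{Example}
\newcommand{\Proof}{\noindent Proof: }
\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}\newcommand{\OO}{\mathcal O}
\newcommand{\tO}{\tilde{\mathcal O}}\newcommand{\cc}{\mathfrak c}
\newcommand{\Iso}{\mathit{Iso}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\ord}{ord}

\title{Isospectral sets of periodic first order systems\\
and characters of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

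\begin{abstract}
We consider the Lax operator of the periodic $n$-wave equation with a
unitary reality condition of arbitrary signature. If the operator is of
definite type, as it is in the focusing case, we determine the
isospectral set of every square integrable potential. Its points
correspond to a unitary character of one half of the spectral curve
together with one module at each singular point of this half. The set is
compact and path connected, and every orbit of the Darboux
transformations is dense in it. No separation of the resonances is
assumed. For smooth data all flows of the hierarchy are global and
asymptotically almost periodic. For every signature that is not of
definite type, both compactness and global existence fail.
\end{abstract}

\section{Introduction}

McKean and Trubowitz \cite{MKT} proved that the isospectral sets of
Hill's operator are tori, in general of infinite dimension. Schmidt
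\cite{Sch} developed the corresponding theory for the system
\begin{equation}\label{lax}
\psi'=U\psi,\qquad U=i\lambda A+iD+q(x),
\end{equation}
where $A$ and $D$ are constant diagonal $n\times n$ matrices, the entries
of $A$ are distinct, and $q$ is periodic and offdiagonal. His final
results \cite[Corollaries 9.11 and 10.6]{Sch} concern real $A$, $D$ and
smooth potentials with $q^*=-q$. They describe the potentials belonging to
a given, possibly singular, spectral curve as a finite union of products
of a torus with a finite dimensional abelian Lie group. Global existence
for the flows of the hierarchy follows.

These results assume that certain domains around the resonances of
different pairs of sheets have asymptotically no overlap. For $n\ge3$ this
can fail, and the end of \cite[Section 9]{Sch} explains why the estimates
then break down. The whole isospectral set is a union over all partial
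normalizations of the curve. Its compactness is stated as an expectation
in \cite[Section 10]{Sch}. For a second reality condition,
\cite[Appendix B]{Sch} sketches a correspondence with divisors, but does
not determine the structure of the isospectral sets.

The later results known to us concern $n=2$. The defocusing case is
completely understood \cite{GK}. In the focusing case Kappeler and Topalov
\cite{KT} showed that the connected components of the isospectral set of
an $L^2$ potential with simple periodic spectrum are tori, and they
constructed Birkhoff coordinates near them. Orbits attached to non-real
double points were studied by Li and McLaughlin \cite{LM}.

We treat all reality conditions $q^*J+Jq=0$, where $J$ is a diagonal matrix
of signs. Call the pair $(A,J)$ {\em definite} if $J(A-c)$ is a definite
matrix for some real $c$. This covers both conditions of
\cite{Sch}\footnote{The first is $J=1$. The second reads $Aq+q^*A=0$, and
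conjugation by $|A|^{1/2}$ turns it into ours with $J={\rm sign}\,A$.}. Let
$Y_+$ be the part of the normalized spectral curve on which the Floquet
multiplier $\mu$ has modulus less than one. For every definite pair and
every square integrable potential we construct a continuous bijection
\[
\T\times\prod_{s\in S}X_s\longrightarrow\Iso(q).
\]
Here $\T$ is the torus of unitary characters of the first homology of
$Y_+$ relative to the $n$ points at infinity. The set $S$ consists of the
singular points with $|\mu|<1$, and $X_s$ is an explicit finite dimensional
variety of modules. The map extends to a quotient map from a compact
product, which determines the topology. In particular $\Iso(q)$ is compact
and path connected, and it is a single torus if $S$ is empty.

Thus we remove the assumption on overlaps and the smoothness, and we treat
all partial normalizations and all definite signatures together. The
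answer necessarily differs from that of \cite{Sch}: when resonances
overlap, infinitely many non-compact factors can occur
(Example~\ref{ex}). Definiteness is necessary (Theorem~\ref{sharp}).

The proof does not compare the curve with local models near the
resonances. One Green potential on $Y_+$ bounds the eigenvectors of all
isospectral potentials, however the branch points collide. This shows that
the spectral data form a closed set. Darboux transformations then show
that they form a dense set.

Several ideas come from elsewhere. Character automorphic functions and
their estimate by a sum of Green functions go back to Widom \cite{Wi}.
Sodin and Yuditskii \cite{SY} used them to parametrize reflectionless
Jacobi matrices. A finite dimensional counterpart of our problem is the
theory of self-adjoint determinantal representations \cite{Vi,KV}. Modules
between the conductor and the normalization are familiar from compactified
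Jacobians \cite{Re}. McKean \cite{MK} proposed to obtain spectral classes
as closures of orbits of Darboux transformations. The transformation we
use is classical, see \cite{Sa,TU}. Our approximation of the flows follows
an idea of Killip and Vi\c san \cite{KiV}.

The article is arranged as follows. The second section contains the
asymptotics of the Floquet solutions. The third and fourth sections
describe $Y_+$ and estimate its Green function. In the fifth section we
define the spectral data and show that they determine the potential. The
sixth section computes how Darboux transformations act on them. The main
result is Theorem~\ref{main} in the seventh section. The eighth section
integrates the flows, and the ninth treats the pairs that are not
definite.

\section{The Floquet solutions}

Let $n\ge2$. We fix real matrices $A=\diag(a_j)$, with distinct $a_j$, and
$D=\diag(d_j)$, and a matrix $J=\diag(\epsilon_j)$ with $\epsilon_j=\pm1$.
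Let $\HH$ be the real Hilbert space of offdiagonal $L^2$ matrix functions
$q$ on $\R/\Z$ with $q^*J+Jq=0$. Let $\HH^\infty$ be the Fr\'echet space of
its smooth elements. We write $g(x,\lambda)$ for the fundamental solution
of (\ref{lax}) with $g(0,\lambda)=1$, and put
\[
M(\lambda)=g(1,\lambda),\qquad R(\lambda,\mu)=\det(\mu-M(\lambda)).
\]
The isospectral set $\Iso(q)$ consists of all potentials in $\HH$ with the
same function $R$ as $q$. A Floquet solution with multiplier $\mu$ is a
nonzero solution with $\psi(x+1)=\mu\psi(x)$.

The pair $(A,J)$ is definite if and only if the signs $\epsilon_j$, listed
in the order of increasing $a_j$, change at most once. Replacing $A$ by
$A-c$ multiplies $M$ by $e^{-ic\lambda}$, and replacing $J$ by $-J$ changes
nothing. So for definite pairs the following is no restriction.

\begin{Assumption}
Up to the end of Section~\ref{secflows}, the matrix $JA=|A|$ is positive
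definite.
\end{Assumption}

If $\phi$ and $\psi$ solve (\ref{lax}) at $\lambda_0$ and $\lambda$,
respectively, then
\begin{equation}\label{wr}
(\phi^*J\psi)'=i(\lambda-\bar\lambda_0)\,\phi^*|A|\psi .
\end{equation}
Hence $M(\bar\lambda)^*JM(\lambda)=J$. For Floquet solutions with
multipliers $\mu_0$ and $\mu$ we get
\begin{equation}\label{wr2}
(\bar\mu_0\mu-1)\,\phi(0)^*J\psi(0)
=i(\lambda-\bar\lambda_0)\int_0^1\phi^*|A|\psi\,dx .
\end{equation}

Put $\kappa_j=a_j\lambda+d_j$ and $\kappa=\diag(\kappa_j)$. A {\em
resonance} is a number $\lambda$ with $\kappa_j-\kappa_l\in2\pi\Z$ for some
$j\ne l$. The resonances form finitely many real arithmetic progressions.
Let $d(\lambda)$ be the distance to the nearest one. Choose $\delta>0$ so
small that every real interval of length one contains an interval of
length $\delta$ on which $d>\delta$. For a large $r_0$ let
\[
\Omega=\{\lambda\in\C\mid|\lambda|>r_0,\ d(\lambda)>\delta\}.
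\]
This set is connected, and so are its intersections with the two half
planes. It contains the boundaries of a sequence of rectangles that exhaust
$\C$. The words {\em at infinity} always refer to $\lambda\to\infty$ within
$\Omega$.

\begin{Lemma}\label{asym}
Let $\mathcal K\subset\HH$ be compact and $r_0$ large. For $q\in\mathcal K$
and $\lambda\in\Omega$ there are $n$ distinct multipliers $\mu_j$. They and
their Floquet solutions $\psi_j$, normalized by $(\psi_j(0))_j=1$, are
holomorphic in $\lambda$. At infinity
\[
\mu_j=e^{i\kappa_j}(1+o(1)),\qquad\psi_j(x)=e^{i\kappa_jx}(e_j+o(1)),
\]
and the errors are also $O(|\Im\lambda|^{-1/2})$. If $\mathcal K$ is bounded
in $\HH^\infty$, then $\log\mu_j-i\kappa_j$ and the projection
$P_j(x,\lambda)$ onto $\psi_j(x)$ along the other $\psi_l(x)$ have
asymptotic expansions in powers of $\lambda^{-1}$. All estimates are
uniform in $q\in\mathcal K$ and $x\in[0,1]$.
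\end{Lemma}

\Proof Fix $j$. For $l\ne j$ let $\mathcal G_l$ be the inverse of
$\partial_x-i(\kappa_l-\kappa_j)$ on periodic functions. Fourier series and
the Schwarz inequality give
$\|\mathcal G_l\|_{L^2\to C^0}\le C(1+|\Im\lambda|)^{-1/2}$ on $\Omega$. For
the moment let $q$ be any periodic $L^2$ matrix function. If $\xi$ is
periodic and $\xi_j=0$, then
\[
\psi=(e_j+\xi)\exp\Big(i\kappa_jx+\int_0^x(q(e_j+\xi))_j\Big)
\]
solves (\ref{lax}) if and only if
\begin{equation}\label{ric}
\xi_l=\mathcal G_l\big[(q(e_j+\xi))_l-\xi_l\,(q(e_j+\xi))_j\big],
\qquad l\ne j .
\end{equation}
If $\eta=\|q\|_{L^2}(1+|\Im\lambda|)^{-1/2}$ is small, the right hand side
is a contraction of the unit ball of $C^0$, and the fixed point is
$O(\eta)$. For offdiagonal $q$ we have $(qe_j)_j=0$, so this gives the
estimates for large $|\Im\lambda|$.

Now let $\varepsilon>0$. Every $q\in\mathcal K$ lies within $\varepsilon$ of
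one of finitely many smooth offdiagonal $q_1$. Solve $i[A,r]=-q_1$ with
offdiagonal $r$. The substitution $\psi=(1+r/\lambda)\tilde\psi$ replaces
$q$ by $q-q_1+O(\lambda^{-1})$. So the errors are $O(\varepsilon)$ for all
large $\lambda\in\Omega$. The $\mu_j$ are distinct because
$e^{i(\kappa_l-\kappa_j)}$ stays away from $1$ on $\Omega$. Being simple,
they are holomorphic, and so are the $\psi_j$.

For smooth $q$ and any $K$ there is a periodic gauge transformation
$1+\sum_{m\le K}r_m\lambda^{-m}$, with differential polynomials $r_m$ in
$q$, which makes $U$ diagonal up to $O(\lambda^{-K})$
\cite[Theorem 2.4]{Sch}. After it the fixed point of (\ref{ric}) is
$O(\lambda^{-K})$. Hence the formal expansions are asymptotic.\QED

\begin{Proposition}\label{compact}
Every isospectral set is compact in $\HH$. Its smooth elements form a
bounded subset of $\HH^\infty$.
\end{Proposition}

\Proof Let $\lambda=it$ and $t\to\infty$. On $L^2$ the operators
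$t\mathcal G_l$ converge strongly to $(a_l-a_j)^{-1}$, and the bracket in
(\ref{ric}) converges to $q_{lj}$. Since
$\log\mu_j-i\kappa_j=\int_0^1(q\xi)_j$ and
$q_{lj}=-\epsilon_j\epsilon_l\bar q_{jl}$, we obtain
\[
\lim_{t\to\infty}t\sum_j\frac{\log\mu_j-i\kappa_j}{a_j}
=-\sum_{j<l}\frac{\|q_{jl}\|_{L^2}^2}{|a_ja_l|}.
\]
So an isospectral set lies on a sphere of an equivalent Hilbert norm. It is
also weakly closed. Indeed, along a weakly convergent sequence of
potentials the functions $g(\cdot,\lambda)$ are bounded in $H^1(0,1)$, and
each uniform limit point solves the limit equation. A weakly closed subset
of a sphere is compact.

For smooth $q$ and $m\ge1$ we solve (\ref{ric}) in powers of
$\lambda^{-1}$. The coefficient of $\lambda^{-2m-1}$ in
$i\sum_ja_j^{-1}\log\mu_j$ is
\[
\sum_{j<l}\frac{\|\partial^mq_{jl}\|_{L^2}^2}{|a_ja_l|(a_j-a_l)^{2m}}
\]
plus integrals of monomials with $p\ge2$ factors and $e<2m$ derivatives,
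where $p+e\le2m+2$. After integration by parts no factor carries more than
$m$ derivatives. By the $L^2$ bound and the Gagliardo--Nirenberg
inequality, such an integral is at most
$C(1+\|q\|_{H^m})^{(e+p/2-1)/m}$. The exponent is less than $2$. Therefore
$R$ bounds $\|q\|_{H^m}$.\QED

\section{One half of the spectral curve}

From now on we fix an isospectral set $\Iso$ and apply Lemma~\ref{asym}
with $\mathcal K=\Iso$. The curve $\Sigma=\{R=0\}\subset\C\times\C^*$ is
reduced. Let $Y$ be its normalization, which may be disconnected. The map
$\lambda:Y\to\C$ is proper, and over $\Omega$ the surface $Y$ splits into
the $n$ sheets $\mu=\mu_j$. By Cauchy's estimate
\begin{equation}\label{dmu}
\frac{d\log\mu_j}{d\lambda}\to ia_j\ne0\qquad\mbox{as }|\Im\lambda|\to\infty.
\end{equation}
So $\mu$ is constant on no component of $Y$. Locally we write $\mu=e^{ik}$.
Let $Y_+$, $Y_0$ and $Y_-$ be the subsets where $|\mu|<1$, $|\mu|=1$ and
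$|\mu|>1$. The antiholomorphic involution
$\theta(\lambda,\mu)=(\bar\lambda,1/\bar\mu)$ of $Y$ exchanges $Y_+$ and
$Y_-$.

For $q\in\Iso$ the eigenlines of $M$ extend to a holomorphic line bundle on
$Y$. It is trivial, since no component of $Y$ is compact. Thus there is a
holomorphic eigenvector $v:Y\to\C^n$ without zeros. We measure an
eigenvector at $y=(\lambda,\mu)$ by
\[
\|v\|^2=\int_0^1|\mu|^{-2x}\,\psi^*|A|\psi\,dx,\qquad\psi=g(x,\lambda)v .
\]
For holomorphic $v$ the function $\log\|v\|$ is subharmonic, because
$e^{-ikx}\psi$ is locally a holomorphic function with values in a Hilbert
space.

\begin{Lemma}\label{curve}
Let $v$ be a holomorphic eigenvector without zeros.
\begin{description}
\item[(i)] On $Y_0$ the function $\lambda$ is real and $k$ is a local
coordinate. So $Y_0$ is an analytic curve, it is fixed by $\theta$, and it
is the boundary of $Y_+$.
\item[(ii)] The point of the $j$-th sheet over $\lambda\in\Omega$ lies in
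$Y_+$, $Y_0$ or $Y_-$ according as $\epsilon_j\Im\lambda$ is positive, zero
or negative.
\item[(iii)] Let $\Delta(y)=\int_0^1\psi(x,\theta y)^*|A|\psi(x,y)\,dx$.
Then $R_\lambda/\Delta$ is holomorphic on $Y$, and
\begin{equation}\label{flux}
v^*Jv=\|v\|^2\,\frac{d\lambda}{dk}\qquad\mbox{on }Y_0 .
\end{equation}
\item[(iv)] If $y_1,\ldots,y_r\in Y_0$ are the points over one point of
$\Sigma$, then $v(y_1),\ldots,v(y_r)$ are linearly independent.
\end{description}
\end{Lemma}

\Proof With $\phi=\psi$, equation (\ref{wr2}) reads
\[
(1-|\mu|^2)\,v^*Jv=2\,\Im\lambda\int_0^1\psi^*|A|\psi\,dx.
\]
This gives (ii) and shows that $\lambda$ is real on $Y_0$. Near a point of
$Y_0$ choose a coordinate $z$ with $k-k_0=z^m$. Then $\lambda$ is real
whenever $z^m$ is real, so its Taylor series contains only powers of $z^m$.
Since $Y\to\Sigma$ is generically injective, $m=1$. This proves (i).

The row $w(y)=v(\theta y)^*J$ is a holomorphic left eigenvector without
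zeros. Apply (\ref{wr2}) to the points $\theta y_0$ and $y$, and let
$y\to y_0$. This gives $wv\,dk=\Delta\,d\lambda$, and hence (\ref{flux}).
The adjugate of $\mu-M$ equals $c\,vw$ with a holomorphic function $c$.
Taking the trace we get $R_\mu=c\,wv$. Now
$R_\lambda d\lambda=-i\mu R_\mu dk$ yields $R_\lambda=-ic\mu\Delta$, which
proves (iii).

In (iv) parametrize the $r$ branches by $k$. For real $k\ne k_0$ near $k_0$
the values of $\lambda$ are real and distinct. By (\ref{wr2}) the Floquet
solutions are orthogonal with respect to $|A|\,dx$. They remain so at
$k_0$.\QED

We shall often use the following {\em maximum principle}. If a subharmonic
function on $Y_+$ has upper limit $\le0$ at $Y_0$ and at infinity, then it
is $\le0$. This follows by restricting it to the preimages of the
rectangles mentioned above.

Let $\Gamma_j\subset Y_+$ be the ray $\lambda=i\epsilon_jt$, $t\ge2r_0$, in
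the $j$-th sheet, and let $\Gamma$ be the union of these rays. Every
component of $Y_+$ contains one of them. Otherwise it would have no points
over $\Omega$, and $-\log|\mu|$ would violate the maximum principle there.

\begin{Definition}
The character torus of the spectral curve is
\[
\T={\rm Hom}\big(H_1(Y_+,\Gamma;\Z),U(1)\big).
\]
\end{Definition}

The first homology of an open surface is free. Hence $\T$ is a product of
at most countably many circles.

\section{The Green function}

Let $E$ be the closed set of real $\lambda$ at which all multipliers have
modulus one. It contains $\Omega\cap\R$. Let $\mathcal B$ be the set of
zeros, with multiplicities, of the entire function
$\mathit{Res}(\lambda)=\prod_jR_\lambda(\lambda,\mu_j)$. Put $I_m=[m,m+1)$.

\begin{Lemma}\label{count}
The number of $\beta\in\mathcal B$ with $\Re\beta\in I_m$ is bounded in $m$.
We have $d(\lambda)\to0$ as $\lambda\to\infty$ in
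$\mathcal B\cup(\R\setminus E)$. The sequence
\[
\rho_m=|I_m\setminus E|+\sum_{\Re\beta\in I_m}|\Im\beta|
\]
belongs to $\ell^{2n(n-1)}(\Z)$.
\end{Lemma}

\Proof Since $R_\lambda=-R_\mu\,d\mu/d\lambda$, formula (\ref{dmu}) shows
that $\mathcal B$ lies in a strip $|\Im\lambda|\le h$. The difference
$M-e^{i\kappa}$ is the sum over $p\ge1$ of the integrals
\[
\int_{0<x_1<\ldots<x_p<1}e^{i\kappa(1-x_p)}q(x_p)\cdots
e^{i\kappa(x_2-x_1)}q(x_1)e^{i\kappa x_1}\,dx .
\]
As $q$ is offdiagonal, the integration over $x_1$ produces Fourier
transforms of truncations of the $q_{lj}$. By the theorem of Plancherel and
the inequality of Minkowski, the $p$-th term has $L^2$ norm at most
$C^p/(p-1)!$ on any fixed horizontal strip. Let $\varepsilon_m$ be the
supremum of the norms of $M-e^{i\kappa}$ and of its derivative on the box
$\Re\lambda\in I_m$, $|\Im\lambda|\le h$. Cauchy's formula gives
$(\varepsilon_m)\in\ell^2$.

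On this box $\mathit{Res}$ and the discriminant of $R$ in $\mu$ differ by
$O(\varepsilon_m)$ from their values for $q=0$. The moduli of these values
are comparable to
\[
\prod_{j\ne l}|e^{i\kappa_j}-e^{i\kappa_l}|\ \ge\ c\,d(\lambda)^{n(n-1)} .
\]
Thus $d(\beta)^{n(n-1)}\le C\varepsilon_m$ for the zeros in the box. Their
number is bounded by Jensen's formula, because $\mathit{Res}$ is bounded on
every strip and bounded below on $\Omega\cap I_m$ for large $|m|$.

If $\lambda\in I_m\setminus E$, there are two different multipliers $\mu$
and $1/\bar\mu$. Since $e^{i\kappa}$ is unitary, they differ by
$O(\varepsilon_m)$. So the discriminant is $O(\varepsilon_m)$, and again
$d(\lambda)^{n(n-1)}\le C\varepsilon_m$. Altogether
$\rho_m^{n(n-1)}\le C\varepsilon_m$.\QED

Put $\alpha=1/(4n(n-1))$. We call a function on $Y_+$ {\em small} if at
infinity it tends to zero and is $O(|\Im\lambda|^{-\alpha})$. Let $G(y,z)$
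be the Green function of $Y_+$, taken to be zero when $y$ and $z$ lie in
different components.

\begin{Proposition}\label{green}
The series
\[
u(y)=\sum_{z\in Y_+}\ord_z(R_\lambda)\,G(y,z)
\]
converges away from its poles. The function $u$ tends to zero at $Y_0$ and
is small. Also $G(\cdot,z)$ is small, uniformly for bounded $\lambda(z)$.
\end{Proposition}

\Proof The function $\lambda$ maps $Y_+$ holomorphically into
$\C\setminus E$. Hence $G(y,z)\le G_E(\lambda(y),\lambda(z))$, where $G_E$
is the Green function of $\C\setminus E$. The orders of $R_\lambda$ at the
points over $\beta$ add up to $\ord_\beta\mathit{Res}$. So it suffices to
estimate finite sums $u_1=\sum G_E(\cdot,\beta)$ over
$\beta\in\mathcal B\setminus E$, with constants independent of the sum.

On both sides of $\Re\beta$, at a bounded distance, $E$ contains intervals
of length $\delta$. They carry a probability measure $\tau_\beta$ with
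density at most $1/\delta$ and with mean $\Re\beta$. The function
\[
f_\beta(\lambda)=2\int\log|\lambda-t|\,d\tau_\beta(t)
-\log|\lambda-\beta|-\log|\lambda-\bar\beta|
\]
is superharmonic off $E$. The masses and the first moments cancel, so it
differs from
$L_\beta=\log^+|\lambda-\beta|^{-1}+\log^+|\lambda-\bar\beta|^{-1}$ by at
most $C(1+|\lambda-\beta|)^{-2}$. By Lemma~\ref{count} the sum of these
errors is bounded. Thus $C+\sum f_\beta$ is a positive superharmonic
function having at least the poles of $u_1$, and therefore
\[
u_1\le C+\sum_\beta L_\beta .
\]
In particular $u_1$ is bounded in $L^2(I_m)$. Its boundary values vanish
almost everywhere on $E$, so $\int_{I_m}u_1\le C\rho_m^{1/2}$.

The function $u_1$ is bounded except for finitely many logarithmic poles.
In the upper half plane it therefore equals the Poisson integral of its
boundary values plus the terms
\[
\log\Big|\frac{\lambda-\bar\beta}{\lambda-\beta}\Big|
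\le\frac{2\,\Im\lambda\,\Im\beta}{|\lambda-\beta|^2},\qquad\Im\beta>0 .
\]
The lower half plane is treated in the same way. Large $\lambda\in\Omega$
have distance at least $\delta/2$ from $\mathcal B\cup(\R\setminus E)$. For
them we get
\[
u_1(\lambda)\le C\sum_m\frac{|\Im\lambda|}{1+|\lambda-m|^2}\,\rho_m^{1/2}.
\]
The weights have bounded sum, each of them tends to zero as
$\lambda\to\infty$, and all are at most $1/|\Im\lambda|$. Since
$(\rho_m^{1/2})\in\ell^{1/\alpha}$, the right hand side tends to zero, and
by H\"older's inequality it is $O(|\Im\lambda|^{-\alpha})$.

Hence $u$ is finite somewhere on each component, and it is small. Its poles
are discrete in $Y$, and each term vanishes on the analytic curve $Y_0$. By
Harnack's inequality and reflection, the series converges locally
uniformly up to $Y_0$. For the last claim add $\lambda(z)$ to
$\mathcal B$.\QED

\section{The spectral data}

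By a {\em multivalued} function, scalar or vector valued, we mean a section
of the sheaf of nonzero meromorphic germs modulo constant factors of
modulus one. Its local representatives are called branches.

Let $f$ be a multivalued scalar function on $Y_+$ with $\log|f|$ small. The
gradient estimate for harmonic functions gives
$d\log f/d\lambda=O(t^{-1-\alpha})$ on $\Gamma_j$. So there is a unique
{\em principal branch} on $\Gamma_j$ with $f=1+O(t^{-\alpha})$, and the
constant depends only on the bound for $\log|f|$. Continuation along a path
from $\Gamma_j$ to $\Gamma_l$ takes the principal branch to a multiple of
the principal branch. These factors define a character $\chi(f)\in\T$. An
example is the Blaschke factor $B_z$, defined by $|B_z|=e^{-G(\cdot,z)}$.

\begin{Definition}
A normalized eigenvector of $q\in\Iso$ is a multivalued meromorphic
eigenvector $v$ on a neighbourhood of $Y_+\cup Y_0$ such that $\|v\|=1$ on
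$Y_0$ and $\log\|v\|$ is small.
\end{Definition}

On the $j$-th sheet we have $v=f\,|a_j|^{-1/2}\psi_j(0)$, and $\log|f|$ is
small by Lemma~\ref{asym}. The principal branch of $v$ is the one with
$f\to1$ on $\Gamma_j$. As before this defines $\chi(v)\in\T$.

\begin{Theorem}\label{exist}
Every $q\in\Iso$ has exactly one normalized eigenvector $v_q$ without zeros
and poles. It satisfies $e^{-u}\le\|v_q\|\le1$ on $Y_+$.
\end{Theorem}

\Proof Take $v$ and $\Delta$ as in Lemma~\ref{curve}, and put
\[
\varphi(y)=\log\|v(y)\|+\log\|v(\theta y)\|-\log|\Delta(y)| .
\]
The Schwarz inequality gives $\varphi\ge0$, with equality on $Y_0$. The
function $\varphi$ does not depend on the choice of $v$, so by
Lemma~\ref{asym} it tends to zero at infinity. By Lemma~\ref{curve}(iii)
the function $\varphi-u$ is subharmonic. The maximum principle gives
$\varphi\le u$.

Thus $u-\varphi$ is a nonnegative superharmonic function. Its Riesz measure
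dominates that of $-\log\|v\|$. The Green potential $p$ of the latter
measure therefore satisfies $0\le p\le u-\varphi\le u$. The function
$h=p+\log\|v\|$ is harmonic on $Y_+$. Its boundary values $\log\|v\|$ are
real analytic, so it extends harmonically across $Y_0$. With a conjugate
function $\tilde h$ put $v_q=e^{-h-i\tilde h}v$. Then $\|v_q\|=e^{-p}$.

If $f$ is the quotient of two such eigenvectors, the maximum principle
applied to $\pm\log|f|$ gives $|f|=1$.\QED

For $s\in\Sigma$ let $\OO_s$ be the local ring and
$\tO_s=\bigoplus_{y\mapsto s}\OO_{Y,y}$ its normalization. The conductor
$\cc_s$ is the largest ideal of $\tO_s$ contained in $\OO_s$. It has finite
codimension, and it contains $R_\lambda$, since the partial derivatives of a
reduced plane equation are universal denominators \cite{JP}. Put
\begin{align*}
Z_s&=\{\OO_s\mbox{-modules }F\mid\cc_s\subset F\subset\tO_s\},\\
X_s&=\{\OO_s\mbox{-modules }F\subset\tO_s\mid F\tO_s=\tO_s\}.
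\end{align*}
The set $Z_s$ is a closed subvariety of the disjoint union of the
Grassmannians of $\tO_s/\cc_s$. It contains $X_s$, because $F\tO_s=\tO_s$
implies $\cc_s=\cc_sF\subset F$. At a smooth point both sets consist of
$\OO_s$ alone. We call $\dim\tO_s/F$ the colength of $F$.

Let $S$ be the set of singular points of $\Sigma$ with $|\mu|<1$. We fix a
path in $Y_+$ from $\Gamma$ to each point over $S$. Let $v$ be a normalized
eigenvector, and let $s=(\lambda_0,\mu_0)$ with $|\mu_0|\le1$. Choose a
branch of $v$ at each point over $s$. If $s\in S$, we take the continuation
of the principal branch along the fixed path. Let $F_s(v)$ be the
$\OO_s$-module generated by the components of $v$.

Since $\OO_s=\OO_{\C,\lambda_0}[\mu]$ and $\mu v=Mv$, the components
generate $F_s(v)$ already over $\OO_{\C,\lambda_0}$. If $|\mu_0|=1$, they
span $\tO_s/(\mu-\mu_0)\tO_s$ by Lemma~\ref{curve}(i) and (iv). Nakayama's
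lemma then gives, for any choice of branches,
\begin{equation}\label{real}
F_s(v)=\tO_s\qquad\mbox{if }|\mu_0|=1 .
\end{equation}

\begin{Definition}
A pair $(q,v)$ of a potential in $\Iso$ and a normalized eigenvector is
admissible if $F_s(v)\in Z_s$ for all $s\in\Sigma$ with $|\mu|<1$. Its
spectral data are
\[
\big(\chi(v),(F_s(v))_{s\in S}\big)\ \in\ \mathcal Z=\T\times\prod_{s\in S}Z_s .
\]
\end{Definition}

The space $\mathcal Z$ is compact and metrizable. The pair $(q,v_q)$ is
admissible, and it is the only admissible pair over $q$ whose modules all
lie in the sets $X_s$. If $(q,v)$ is admissible, then $v$ is holomorphic,
and $R_\lambda\in F_s(v)$ gives $\ord_zv\le\ord_zR_\lambda$. By the maximum
principle
\begin{equation}\label{bound}
|v/v_q|=\prod_z|B_z|^{\ord_zv},\qquad\mbox{hence}\qquad
e^{-2u}\le\|v\|\le1 .
\end{equation}

\begin{Theorem}\label{unique}
An admissible pair is determined by its spectral data.
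\end{Theorem}

\Proof Let $(q,v)$ and $(\tilde q,\tilde v)$ have the same data. Continue
$v$ and $\tilde v$ simultaneously from their principal branches. With left
eigenvectors $w$ of $M$ and $\tilde w$ of $\tilde M$ put
\[
K=\frac{\tilde v\,w}{wv},\qquad\tilde K=\frac{v\,\tilde w}{\tilde w\tilde v}.
\]
These matrices are single valued because the characters agree. On $Y_0$ we
may take $w=v^*J$ and $\tilde w=\tilde v^*J$. By (\ref{flux}) the
denominators then agree, so $K=J\tilde K^*J$ on $Y_0$. Hence the formula
$K(y)=J\tilde K(\theta y)^*J$ extends $K$ and $\tilde K$ meromorphically to
$Y$, and $\tilde MK=\mu K=KM$ everywhere.

For $s\in\Sigma$ let $K_s(\lambda)$ be the sum of $K$ over the sheets
through $s$. If $|\mu|\le1$ at $s$, then $F_s(\tilde v)=F_s(v)$ by the
assumption and (\ref{real}). So $\tilde v=L(\lambda)v$ near $s$ with a
holomorphic matrix $L$. Then $K_s=L\Pi_s$, where $\Pi_s(\lambda)$ is the
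Riesz projection of $M(\lambda)$ belonging to these sheets. Thus $K_s$ is
holomorphic, and likewise $\tilde K_s$. By reflection $K_s$ is holomorphic
for $|\mu|>1$ as well.

The sum $T(\lambda)$ of $K$ over all sheets is therefore entire. It
satisfies $\tilde MT=TM$ and $Tv=\tilde v$. By Lemma~\ref{asym} and the
normalization, $K$ and $\tilde K$ are bounded at infinity on
$Y_+\cup Y_0$, and by reflection on $Y_-$. So $T$ is bounded on the
boundaries of our rectangles, and it is constant. The limit of
$Tv=\tilde v$ along $\Gamma_j$ gives $Te_j=e_j$. Hence $\tilde M=M$,
$\tilde v=v$ and $\tilde\psi_j(0)=\psi_j(0)$.

Finally, the entire function $\tilde g(x,\cdot)g(x,\cdot)^{-1}$ maps
$\psi_j(x)$ to $\tilde\psi_j(x)$. By Lemma~\ref{asym} it tends to $1$ at
infinity. So $\tilde g=g$ and $\tilde q=q$.\QED

\begin{Theorem}\label{closed}
The set of all points $(q,\mbox{data of }(q,v))$, with $(q,v)$ admissible,
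is compact in $\Iso\times\mathcal Z$.
\end{Theorem}

\Proof Let $(q_\nu,v_\nu)$ be admissible, with $q_\nu\to q$ and with data
converging to $(\chi,(F_s))$. Lift the principal branches to the universal
coverings of the components of $Y_+$. By (\ref{bound}) and Montel's theorem
a subsequence converges locally uniformly. The limit is a multivalued
holomorphic eigenvector $v$ of $q$ with $e^{-2u}\le\|v\|\le1$. Since
$|v/v_q|\to1$ at $Y_0$, it extends across $Y_0$ by reflection, and so it is
normalized. The estimate $1+O(t^{-\alpha})$ for principal branches is
uniform in $\nu$. Thus principal branches converge to principal branches,
and $\chi(v)=\chi$.

Let $s=(\lambda_0,\mu_0)\in\Sigma$ with $|\mu_0|<1$, and let $m$ be the rank
of $\Pi_s$. We claim that $F_s(v)$ and $F_s(v_\nu)$ have the same colength
for large $\nu$. Choose a constant $m\times n$ matrix $L$ that is injective
on the range of $\Pi_s(\lambda_0)$ for the potential $q$. It has the same
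property for $q$ and all $q_\nu$ with large $\nu$ on a fixed small disc
around $\lambda_0$. So the $m$ components of $Lv_\nu$ generate the same
modules as the components of $v_\nu$, and likewise for $v$.

The holomorphic functions on the sheets through $s$ form a free module of
rank $m$ over this disc. Writing $Lv_\nu$ and $Lv$ in a basis gives
holomorphic $m\times m$ matrices $\Xi_\nu\to\Xi$, whose determinants do not
vanish identically. The order of such a determinant at $\lambda$ is the sum
of the colengths at the points of these sheets over $\lambda$. If the disc
is small, all these points except $s$ are smooth, so $\det\Xi_\nu$ can
vanish only at $\lambda_0$. Hurwitz's theorem proves the claim.

For smooth $s$ the claim says that $F_s(v)=\OO_s$. For $s\in S$ the
components of $v_\nu$ converge in $\tO_s/\cc_s$, so $F_s(v)\subset F_s$. The
colengths agree, so $F_s(v)=F_s$.\QED

\section{Darboux transformations}

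Let $q\in\Iso$, and let $\phi$ be any Floquet solution at a point
$s=(\lambda_0,\mu_0)\in\Sigma$ with $|\mu_0|<1$. The point may be singular,
and $\lambda_0$ may be real. Put
\[
\sigma(x)=\int_x^\infty\phi^*|A|\phi>0,\qquad Q=\frac{\phi\phi^*J}{\sigma},
\qquad\Lambda(x,\lambda)=1-\frac{iQ(x)}{\lambda-\bar\lambda_0}.
\]
We call $\tilde q=q+[Q,A]$ a Darboux transform of $q$.

\begin{Lemma}\label{darb}
The potential $\tilde q$ belongs to $\Iso$, and it is smooth if $q$ is. If
$v$ is a normalized eigenvector of $q$, then $\tilde v=\Lambda(0,\cdot)v$ is
one of $\tilde q$, and $\chi(\tilde v)=\chi(v)$.
\end{Lemma}

\Proof The matrix $Q$ is periodic and $JQ$ is hermitian. So
$\tilde q\in\HH$, and smoothness is preserved. Equation (\ref{wr}) gives
$\phi^*J\phi=2\,\Im\lambda_0\,\sigma$, hence $Q^2=2\,\Im\lambda_0\,Q$.
Differentiation gives
\[
Q'=U(\lambda_0)Q-QU(\bar\lambda_0)+QAQ
=\tilde U(\bar\lambda_0)Q-QU(\bar\lambda_0),
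\]
where $\tilde U$ belongs to $\tilde q$. Comparing polynomial parts and
residues we find $\Lambda'+\Lambda U=\tilde U\Lambda$. Therefore
$\tilde M=\Lambda(0)M\Lambda(0)^{-1}$.

The formula for $Q^2$ also gives $\Lambda^*J\Lambda=J$ for real $\lambda$.
So $\|\tilde v\|=1$ on $Y_0$ by (\ref{flux}). Since
$\Lambda=1+O(\lambda^{-1})$ uniformly in $x$, the function
$\log\|\tilde v\|$ is small, and principal branches go to principal
branches. As $\Lambda$ is single valued, the character is unchanged.\QED

\begin{Lemma}\label{hecke}
Let $v$ be a normalized eigenvector, possibly with poles, and let
$F\subset F_s(v)$ be a submodule of codimension one. Then $\phi$ can be
chosen so that $F_s(\tilde v)=F$, and $F_{s'}(\tilde v)=F_{s'}(v)$ at all
other points $s'$ with $|\mu|<1$.
\end{Lemma}

\Proof The module $F$ is the kernel of a homomorphism $\pi$ from $F_s(v)$
onto the residue field $\C$ of $\OO_s$. Apply $\pi$ to the components of
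$v$. This gives a nonzero vector $\phi_0$ with
$M(\lambda_0)\phi_0=\mu_0\phi_0$. Take $\phi(0)=\phi_0$. The row
\[
\ell(\lambda,\mu)=\frac1{\sigma(0)(1-\bar\mu_0\mu)}
\int_0^1\phi^*|A|\,g(x,\lambda)\,dx
\]
is holomorphic for $|\mu|\le1$, and $\ell(s)\phi_0=1$. Put $f=\ell v$. By
(\ref{wr2}) we have $\phi_0^*Jv=-i(\lambda-\bar\lambda_0)\sigma(0)f$. Hence
\[
\tilde v=v-\phi_0f,\qquad
\phi_0^*J\tilde v=-i(\lambda-\lambda_0)\sigma(0)f .
\]
At every point $s'$, including $s$, the first equation shows that
$F_{s'}(\tilde v)\subset F_{s'}(v)$ and that the class of $f$ generates the
quotient. By the second equation $\lambda-\lambda_0$ annihilates this class.
In the quotient we then have $0=(M-\mu)v=(\mu_0-\mu)\phi_0f$, so $\mu-\mu_0$
annihilates it too.

The quotient therefore vanishes for $s'\ne s$ and has dimension at most one
for $s'=s$. Finally $\pi(\tilde v)=\phi_0-\phi_0\,\ell(s)\phi_0=0$. So
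$F_s(\tilde v)\subset F$, and equality follows.\QED

\begin{Lemma}\label{dense}
The characters of the finite products of factors $B_z$, with $z\in Y_+$ over
smooth points of $\Sigma$, are dense in $\T$.
\end{Lemma}

\Proof A closed subsemigroup of a compact group is a subgroup. By Pontryagin
duality it suffices to show that a class $\gamma\in H_1(Y_+,\Gamma)$
vanishes if $\chi(B_z)(\gamma)=1$ for all such $z$. Represent $\gamma$ by a
piecewise smooth chain without boundary, which outside a compact set equals
$\sum n_j\Gamma_j$. For $z$ not on this chain put
\[
H(z)=\frac1{2\pi}\int_\gamma d\arg B_z .
\]
By Proposition~\ref{green} the tails of the integral converge uniformly for
bounded $\lambda(z)$. So $H$ is continuous. When $z$ approaches a point of
$Y_0$, the function $G(\cdot,z)$ tends to zero locally uniformly, and hence
$H(z)\to0$. By assumption $H$ has integer values. It is therefore locally
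constant, and it vanishes near $Y_0$. When $z$ crosses the chain, $H$ jumps
by the multiplicity of the chain.

Over the boundary of a large rectangle, $Y_+$ consists of $n$ arcs with both
ends on $Y_0$. The $j$-th arc crosses only $\Gamma_j$, and it does so once.
Hence all $n_j$ vanish, and $H=0$ on these arcs. The restriction of $H$ to
the preimage of the rectangle is then an integral $2$-chain with compact
support in $Y_+$ and with boundary $\pm\gamma$.\QED

\section{The isospectral sets}

\begin{Theorem}\label{main}
Let $(A,J)$ be definite, and let $\Iso$ be the isospectral set of any
potential in $\HH$. Every point of $\mathcal Z=\T\times\prod_{s\in S}Z_s$
consists of the data of exactly one admissible pair $(q,v)$. The resulting
map $\Psi:\mathcal Z\to\Iso$ is a continuous quotient map. Moreover:
\begin{description}
\item[(i)] $\Psi$ maps $\T\times\prod X_s$ bijectively onto $\Iso$. The
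inverse assigns to $q$ the data of $(q,v_q)$.
\item[(ii)] On each subset of $\T\times\prod X_s$ on which all colengths are
constant, $\Psi$ is a homeomorphism onto its image. In particular
$\Iso_0=\Psi(\T\times\{(\tO_s)\})$ is a torus. It equals $\Iso$ if and only
if $S$ is empty.
\item[(iii)] $\Iso$ is compact and path connected.
\item[(iv)] The iterated Darboux transforms of any $q\in\Iso$ are dense in
$\Iso$.
\item[(v)] If one potential in $\Iso$ is smooth, then $\Iso$ is a compact
subset of $\HH^\infty$, and the two topologies agree on it.
\end{description}
\end{Theorem}

\Proof Fix $q\in\Iso$, a nonempty open set $O\subset\T$, a finite set
$S'\subset S$, and modules $F_s\in Z_s$ for $s\in S'$. Let $B'$ be the finite
product of Blaschke factors at the points over $S'$ that generates $\cc_s$
in $\tO_s$ for each $s\in S'$. By Lemma~\ref{dense} there is a finite product
$B''$ with zeros over smooth points such that $v=v_q/(B'B'')$ has its
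character in $O$.

At the points of $S'$ and at the zeros of $B''$ we have
$F_s(v)\supset\tO_s$. At all other points $F_s(v)\in Z_s$. Choose
composition series from $F_s(v)$ down to $F_s$ for $s\in S'$, and down to
$\OO_s$ at the zeros of $B''$. Apply Lemma~\ref{hecke} to each step. The
result is an admissible pair with character in $O$ and with the prescribed
modules on $S'$. Its potential is an iterated Darboux transform of $q$.

The data of such pairs are thus dense in $\mathcal Z$. By
Theorems~\ref{closed} and~\ref{unique}, every point of $\mathcal Z$ occurs
exactly once. The map $\Psi$ has a compact graph, so it is continuous. The
pairs $(q,v_q)$ show that it is onto, and a continuous surjection of compact
Hausdorff spaces is a quotient map. Statements (i) and (iv) are now clear.
Statement (v) follows from (iv), Lemma~\ref{darb} and
Proposition~\ref{compact}.

For (ii) let $\mathcal Z'\subset\mathcal Z$ be the compact set with given
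colengths, and let $\mathcal X'$ be its intersection with
$\T\times\prod X_s$. Suppose that the data of $(q,v)$ and of $(q,v_q)$ both
lie in $\mathcal Z'$. A zero of $v/v_q$ would raise a colength, so $v=v_q$.
Hence $\mathcal X'$ is the full preimage of $\Psi(\mathcal X')$ in
$\mathcal Z'$. The bijection $\mathcal X'\to\Psi(\mathcal X')$ is therefore a
closed map. For the last claim note that $\OO_s$ and $\tO_s$ are different
points of $X_s$ when $s\in S$.

It remains to prove path connectedness. The group $(\tO_s/\cc_s)^*$ is a
connected commutative linear algebraic group, and it acts on the projective
variety $Z_s$. By Borel's fixed point theorem the closure of each orbit
contains a fixed point. The units span $\tO_s$, so a fixed point is an ideal
of $\tO_s$. Orbit closures are path connected. Thus every point of
$\mathcal Z$ can be joined to a point whose modules are all ideals. If
$(q,v)$ has such data, then each $F_s(v_q)$ is an $\tO_s$-module and equals
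$\tO_s$. So $q$ lies in the torus $\Iso_0$.\QED

By (\ref{bound}) the fibres of $\Psi$ arise from multiplication with
Blaschke products whose zeros lie over $S$. So the theorem describes the
topology of $\Iso$ in terms of the curve alone. By (ii) the orbits of the
group $\T\times\prod\tO_s^*$ decompose $\Iso$ into sets homeomorphic to
\[
\T\times\prod_{s\in S}(\C^*)^{r_s}\times\C^{m_s}.
\]
Singular points with $|\mu|=1$ contribute nothing. For $n=2$ and $J=1$, the
set $S$ corresponds to the multiple periodic and antiperiodic eigenvalues
in the upper half plane. So in the situation of \cite{KT} the isospectral
set has only one component.

The singular curve that \cite{Sch} attaches to $q$ has the local rings
$\{f\mid fF_s\subset F_s\}$. The next example shows that his description of
the potentials with a given curve does not extend to overlapping resonances.

\begin{Example}\label{ex}\rm
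Let $J=1$, $A=\diag(1,2,3)$ and $D=0$. Let $q_{13}=-\bar q_{31}$ be the only
nonzero entries of $q$. With $\nu=\mu e^{-2i\lambda}$ the curve is
\[
(\nu-1)\big(\nu^2-\Delta_0(\lambda)\nu+1\big)=0,
\]
where $\Delta_0$ is the trace of the monodromy of a focusing
Zakharov--Shabat operator.

The focusing potentials whose periodic and antiperiodic eigenvalues are all
simple are dense in every Sobolev space $H^m$ \cite[Theorem 1.2]{KT}. The
existence of a simple zero of $\Delta_0-2$ outside a given closed disc is an
open condition. It therefore holds on an open dense set of smooth
potentials. By Baire's theorem we can choose a smooth $q_{13}$ for which
$\Delta_0-2$ has infinitely many simple zeros. On $\R$ the function
$\Delta_0$ is real and at most $2$, so these zeros come in non-real
conjugate pairs.

Those in the upper half plane give infinitely many nodes in $S$. At a node,
$X_s$ consists of $\tO_s$ and of one orbit $\C^*$ of free modules. Consider
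the potentials with free modules at these nodes and with $F_s=\tO_s$
elsewhere. They are smooth, and they are exactly the real potentials
belonging to one singular curve in the sense of \cite{Sch}. By
Theorem~\ref{main}(ii) they form a set homeomorphic to
$\T\times(\C^*)^{\mathbb N}$. This space is not locally compact, unlike a
product of a torus with a finite dimensional Lie group.
\end{Example}

\section{The flows}\label{secflows}

For smooth $q$ let $\sum_mP_{j,m}\lambda^{-m}$ be the formal series $P$
determined by $P'=[U,P]$, $P^2=P$ and $P_{j,0}=e_je_j^t$. Its coefficients
are differential polynomials in $q$, and $JP_{j,m}$ is hermitian. It is the
expansion of $P_j$ in Lemma~\ref{asym}. For $N\ge0$ and $b\in\R^n$ the
corresponding equation of the hierarchy is
\begin{equation}\label{flow}
q_t=V_x-[U,V]=\sum_jb_j[P_{j,N+1},A],\qquad
V=i\sum_jb_j\sum_{m=0}^NP_{j,m}\lambda^{N-m}.
\end{equation}
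It does not change when $A$ is replaced by $A-c$. For $N=1$ it is the
$n$-wave equation, and for $n=N=2$ it is the nonlinear Schr\"odinger
equation.

Whenever $q_t=V_x-[U,V]$ with a periodic $V$, we have
$g^{-1}q_tg=(g^{-1}Vg)'$. Integration gives $M_t=[V|_{x=0},M]$, so such a
flow is isospectral.

\begin{Theorem}\label{flows}
Let $(A,J)$ be definite and $q\in\HH^\infty$.
\begin{description}
\item[(i)] Equation (\ref{flow}) has a unique smooth solution $q(t)$ of
period $1$ in $x$ with $q(0)=q$. It exists for all $t\in\R$.
\item[(ii)] There is an abelian integral $\Theta$ on $Y_+$ with real periods
$\omega:H_1(Y_+,\Gamma)\to\R$, such that the solutions in $\Iso(q)$ are the
curves
\[
t\mapsto\Psi\big(e^{-it\omega}\chi,\ (e^{-it\Theta}F_s)_{s\in S}\big),
\qquad(\chi,(F_s))\in\mathcal Z .
\]
\item[(iii)] There are solutions $q_\pm(t)\in\Iso(q)$, almost periodic in
$t$ with values in $\HH^\infty$, such that $q(t)-q_\pm(t)\to0$ in
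$\HH^\infty$ as $t\to\pm\infty$. If $q\in\Iso_0$, then $q(t)$ itself is
almost periodic.
\end{description}
\end{Theorem}

\Proof By Theorem~\ref{main}(v) the set $\Iso=\Iso(q)$ is compact in
$\HH^\infty$. We first prove existence. For large $r$ put $z_l=ilr$, where
$l=1,\ldots,N+2$. The Vandermonde system
\[
\sum_lc_lz_l^{-m}=\tfrac12\delta_{m,N+1},\qquad m=0,\ldots,N+1,
\]
has a solution with $c_l=O(r^{N+1})$. Consider
\[
\mathcal V_r=\sum_{j,l}b_j\,
\big[c_lP_j(\cdot,z_l)+\bar c_lP_j(\cdot,\bar z_l),\,A\big].
\]
The multipliers at $z_l$ and $\bar z_l$ are simple, and
$JP_j(\bar z)=(JP_j(z))^*$. So $\mathcal V_r$ is a smooth vector field on a
neighbourhood of $\Iso$ in $\HH$. It is isospectral, because
$V=iP_j(z)/(z-\lambda)$ satisfies $V_x-[U,V]=[P_j(z),A]$. Its integral curve
through $q$ stays in the compact set $\Iso$ and is therefore global.

By Lemma~\ref{asym}, $\mathcal V_r$ converges to the right hand side of
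(\ref{flow}) uniformly on $\Iso$ as $r\to\infty$. The theorem of Arzel\`a and
Ascoli gives a continuous curve $\R\to\Iso$ that solves the integrated form
of (\ref{flow}). It is continuous in $\HH^\infty$, and so it is a smooth
solution.

Now let $q(t)$ be any smooth solution on an interval, with $q(0)\in\Iso$.
Define $W(t,\lambda)$ by $W_t=V|_{x=0}W$ and $W(0)=1$. Then $W$ is entire and
invertible, $W^*JW=J$ for real $\lambda$, and $M(t)=WM(0)W^{-1}$. Hence
\begin{equation}\label{evol}
v_{q(t)}=f_t\,W\,v_{q(0)}
\end{equation}
with a multivalued function $f_t$ without zeros and poles. By (\ref{flux})
we have $|f_t|=1$ on $Y_0$.

On the $j$-th sheet, $W$ maps the vector $\psi_j(0)$ of $q(0)$ to a multiple
$w_j$ of the vector $\psi_j(0)$ of $q(t)$. Differentiating the $j$-th
component gives $\partial_t\log w_j=(V\psi_j(0))_j$. Since
$V=i\lambda^N\sum b_lP_l+O(\lambda^{-1})$, we obtain
\[
w_j=\exp\big(itb_j\lambda^N+O(\lambda^{-1})\big).
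\]
Thus $\log|f_te^{itb_j\lambda^N}|$ is small. For the principal branches in
(\ref{evol}), the function $f_te^{itb_j\lambda^N}$ tends to $1$ on
$\Gamma_j$.

Define $\Theta$ by $f_1=e^{-i\Theta}$ for one fixed global solution, up to
real constants. Its principal branch on $\Gamma_j$ is the one with
$\Theta-b_j\lambda^N\to0$. As for characters, continuation defines the
periods $\omega$ and the germs over $S$. For any solution in $\Iso$, the
harmonic function $\log|f_t|-t\,\Im\Theta$ vanishes on $Y_0$ and at infinity.
So $f_t=e^{-it\Theta}$.

The matrix $W$ does not change the modules. Hence (\ref{evol}) shows that
the data of $(q(t),v_{q(t)})$ evolve as in (ii). Multiplying (\ref{evol}) by
a Blaschke product gives the same for all admissible pairs. This proves
(ii), and with it the uniqueness in (i).

For (iii) let $\vartheta_s\in\tO_s$ be the locally constant function with the
values $\Re\Theta(y)$ at the points $y$ over $s$. The element
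$\zeta_s=-i(\Theta-\vartheta_s)$ acts on $\tO_s/\cc_s$ with real eigenvalues.
So the Pl\"ucker vector of $e^{t\zeta_s}F_s$ is a finite sum of constant
vectors times functions $t^me^{\eta t}$ with real $\eta$. The dominant terms
give limits $F_s^\pm\in Z_s$ as $t\to\pm\infty$, and these limits are fixed
by $e^{t\zeta_s}$. By (ii),
\[
q_\pm(t)=\Psi\big(e^{-it\omega}\chi,\ (e^{-it\vartheta_s}F_s^\pm)_{s\in S}\big)
\]
are solutions. They are continuous functions of a one parameter subgroup of
a compact abelian group, so they are almost periodic.

The maps $e^{-it\vartheta_s}$ are equicontinuous on $Z_s$. Hence the distance
in $\mathcal Z$ between the data of $q(t)$ and of $q_\pm(t)$ tends to zero.
The claim follows from the uniform continuity of $\Psi$. If $q\in\Iso_0$,
then $F_s^\pm=F_s$ and $q_\pm=q$.\QED

\section{The indefinite case}

We now drop the assumption on $JA$. The definitions of $\Iso(q)$ and of the
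equations (\ref{flow}) do not use it.

\begin{Theorem}\label{sharp}
For any $A$, $D$ and $J$ the following statements are equivalent:
\begin{description}
\item[(i)] The pair $(A,J)$ is definite.
\item[(ii)] All isospectral sets in $\HH$ are compact.
\item[(iii)] All equations (\ref{flow}) have global smooth solutions for all
initial values in $\HH^\infty$.
\end{description}
\end{Theorem}

\Proof We have shown that (i) implies (ii) and (iii). For the converse we use
the classical explosive instability of three waves \cite{CRS,CS}. If (i)
fails, then after renumbering $a_1<a_2<a_3$ and
$\epsilon_1=\epsilon_3=-\epsilon_2$. Take $N=1$ and $b_j=a_j^2$. Equation
(\ref{flow}) becomes
\[
q_t=V_0'+[V_0,iD+q],\qquad(V_0)_{jl}=(a_j+a_l)q_{jl}.
\]
This is a semilinear hyperbolic system, so its smooth solutions are unique.

Consider potentials that are independent of $x$ and vanish outside the upper
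$3\times3$ block. For $(z_1,z_2,z_3)=(q_{23},q_{31},q_{12})$ and cyclic
$(j,l,m)$ we get
\[
\dot z_j=i\delta_jz_j+c_j\bar z_l\bar z_m,\qquad
c_j=\epsilon_l\epsilon_m(a_l-a_m)>0,
\]
with real constants $\delta_j$. Let $\delta_0$ be their mean. The ansatz
$z_j=(c_lc_m)^{-1/2}e^{i(\delta_j-\delta_0)t}\,re^{i\vartheta}$ reduces the
system to
\[
\dot r=r^2\cos3\vartheta,\qquad\dot\vartheta=\delta_0-r\sin3\vartheta .
\]
The region $|3\vartheta|\le\pi/4$, $r\ge2|\delta_0|+1$ is forward invariant,
and in it $\dot r\ge r^2/2$. So $r$ becomes infinite in finite time. Thus
(iii) fails. The solution stays in one isospectral set, which is therefore
unbounded, and (ii) fails too.\QED

\end{document}
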